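\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[centering,vscale=0.76,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{context}[thm]{Context}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BU}{\mathrm{B}\mathbb{U}}
\newcommand{\Mv}{\mathcal{M}^\vee_S}
\newcommand{\dgcat}{\mathbf{dgcat}}
\newcommand{\Coh}{\mathrm{Coh}^{\mathrm{b}}}
\newcommand{\hI}{\mathrm{h}I}
\newcommand{\KH}{\mathrm{KH}}
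\newcommand{\can}{\mathrm{can}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Triv}{Triv}

\begin{document}
\title[Singularity Categories and Vanishing Cycles]{Singularity Categories and Vanishing Cycles:\\ a Short Proof of the Comparison Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc, Robalo, To\"en and Vezzosi identified the $\ell$-adic realization of the singularity category of a proper regular degeneration with its inertia-invariant vanishing cohomology. We give a short proof of their theorem, including the compatibility with the action of $2$-periodic complexes. The singularity category and the generic fiber are two quotients of one functor category, and the theorem follows by a single extension of scalars. No purity isomorphism or cycle class is used.
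\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to give a shorter proof of the comparison between \emph{singularity categories} and \emph{vanishing cycles} found by Blanc, Robalo, To\"en and Vezzosi \cite{BRTV}.

Let $S=\Spec A$ be a strictly local excellent henselian trait, with uniformizer $\pi$, closed point $i_\sigma\colon\sigma\to S$, generic point $\eta$ and inertia group $I=\mathrm{Gal}(\bar\eta/\eta)$. Let $\ell$ be a prime invertible in $A$. Put $\Lambda=\Ql(\beta)=\bigoplus_{n\in\mathbb Z}\Ql(n)[2n]$, and $\HH(Y)=\mathrm{R}\Gamma(Y,\Ql(\beta))$ for an $S$-scheme $Y$. We write
\[
r=i_\sigma^*\circ\mathrm{R}^\ell_S\circ\Mv\colon\dgcat_A\longrightarrow\mathrm{Mod}_\Lambda
\]
for the stalk at $\sigma$ of the $\ell$-adic realization of dg-categories. It is lax symmetric monoidal.

Let $p\colon X\to S$ be proper and flat, with $X$ regular. The category $\Sing(S,0)$, also known as the category of $2$-periodic complexes, acts on $\Sing(X,\pi)=\Coh(X_\sigma)/\Perf(X_\sigma)$. Hence the algebra $r(\Sing(S,0))$ acts on $r(\Sing(X,\pi))$. On the other side, the complex of vanishing cycles $\cV_p(\beta)$ is the cofiber of the specialization map $\spe\colon\Ql(\beta)\to\Psi_p(\Ql(\beta))$. The algebra $\Lambda^{\hI}=\Lambda\otimes\Ql^{\hI}=\HH(\eta)$ acts on the homotopy invariants of its cohomology. Finally, $\HH(X_\sigma)\simeq\HH(X)$ by proper base change, so pulling back to $X_\eta$ defines a map of commutative algebras
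\[
\can\colon\HH(X_\sigma)\otimes_\Lambda\HH(\eta)\longrightarrow\HH(X_\eta).
\]

\begin{main}[{\cite[Theorem 4.39]{BRTV}}]
There is an equivalence of commutative $\Lambda$-algebras $\Lambda^{\hI}\simeq r(\Sing(S,0))$ such that the following holds for every $X$ as above.
\begin{enumerate}
\item The map $(p_{\sigma*}\spe)^{\hI}$ is homotopic to $\can$ as a map of commutative algebras.
\item The fiber of $\can$ is canonically $r(\Sing(X,\pi))$, as a module over $\Lambda^{\hI}\simeq r(\Sing(S,0))$.
\end{enumerate}
The fiber sequences of the two maps are therefore equivalent, and there is a canonical equivalence
\[
i_\sigma^*\,\mathrm{R}^\ell_S\,\Mv(\Sing(X,\pi))\simeq\bigl(p_{\sigma*}\cV_p(\beta)[-1]\bigr)^{\hI}
\]
under which the action of $r(\Sing(S,0))$ corresponds to that of $\Lambda^{\hI}$.
\end{main}

The substance is in (2), and the idea is to let one algebra act on everything. Consider the $A[t]$-linear category $\cU=\Perf(A[t])\times\Perf(A)$, with $t=0$ on the second factor. Let $t$ act on $\Perf(X)$ by $\pi$. The $A[t]$-linear functors $\cU\to\Perf(X)$ form the category $\Perf(X)\times\Coh(X_\sigma)$, on which $\End(\cU)$ acts by composition. Both $\Sing(X,\pi)$ and $\Perf(X_\eta)$ are quotient modules of it. Extending scalars along $r(\End(\cU))\to\HH(\Gm)$ turns the sequence which defines $\Sing(X,\pi)$ into the fiber sequence of (2). This is Proposition~\ref{prop:key}. The same proposition, applied to $(S,0)$ and to $(S,\pi)$, shows that $r(\Sing(S,0))\simeq\HH(\Gm)\simeq\HH(\eta)$.

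Much of the original argument \cite[\S\S 3.4, 3.5, 4.2--4.5]{BRTV} thus becomes unnecessary. We use neither the functor $i^!$, nor the purity isomorphism and its comparison with the Bott element, nor a null-homotopy of $i^*i_*$, nor noncommutative motives over bases other than $S$. The two algebras do not have to be computed, so the Koszul duality description of $\Sing(S,0)$ is not needed either. The inputs are derived Morita theory, localization and d\'evissage in $K$-theory, proper base change, and the foundations of $\BU$ and $\mathrm{R}^\ell$. (Purity theorems do play a role in those foundations, which every proof shares.) From \cite{BRTV} we take only the constructions needed to state the theorem.

\begin{rem}
In the proof of \cite[Theorem 4.39]{BRTV}, the module structure is obtained from that on the fiber of $\can$, by transport along an equivalence of algebras. Here linearity is proved directly for the action induced by the categorical action of $\Sing(S,0)$. This involves only the underlying associative algebras. That our equivalence of algebras is also commutative is checked in Appendix~\ref{app}, which is not used elsewhere.
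\end{rem}

\noindent\textbf{Related works.}
Besides \cite{BRTV}, the closest works are those of Pippi \cite{Pip}, for sections of line bundles, and of Beraldo and Pippi \cite{BP}, for finite extensions of the trait. Both prove more general statements and take the argument of \cite{BRTV} as their model. P\u{a}durariu and Toda \cite[\S 6]{PT} prove an analogue for topological $K$-theory. We keep from \cite{BRTV} the use of d\'evissage, and the proof of (1) through the universal property of the tensor product.

The category $\End(\cU)$ is not new. It is the convolution category of $\Aone\sqcup\{0\}\to\Aone$, whose modules were identified with $S^1$-invariant spherical functors by Gammage, Hilburn and Mazel-Gee \cite{GHM}. Spherical functors in turn categorify the two-vertex quiver that describes perverse sheaves on a disk \cite{KS}. Letting a convolution algebra act on $K$-theory is the method of \cite{CG}. Convolution actions on singularity categories are studied in \cite{Pre,TV}, and coherent complexes are viewed as functors in \cite{BNP}. Our contribution is the use of this category in \S\ref{sec:key} to prove the comparison theorem, which we have not seen elsewhere.

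\section{Categories of singularities as functor categories}

\begin{context}
We keep the notation of the introduction and work in $\infty$-categories. Products of schemes, $\Aone$ and $\Gm$ are over $S$. We put $R=A[t]$ and regard $A=R/t$ as an $R$-algebra. A \emph{regular pair} $(Y,f)$ is a regular scheme $Y$, separated, flat and of finite type over $S$, with a map $f\colon Y\to\Aone=\Spec R$. We write $i\colon Y_0\to Y$ for the derived zero locus of $f$, and $j\colon Y_f\to Y$ for its complement. For a regular pair,
\[
\Sing(Y,f)=\Coh(Y_0)/\Perf(Y_0).
\]
The derived zero locus of the pair $(S,0)$ is $G=\Spec A[\epsilon]$, with $\epsilon$ in homological degree $1$.
\end{context}

\subsection{Review of derived Morita theory}
Let $\dgcat_R$ be the $\infty$-category of small idempotent complete triangulated $R$-linear dg-categories, and likewise for $A$. The forgetful functor $\dgcat_R\to\dgcat_A$ is lax symmetric monoidal and is omitted from the notation.

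By \cite[\S\S 6--7]{Toe}, $\dgcat_R$ has internal Homs $\Fun(-,-)$, and for an $R$-algebra $R'$ the category $\Fun(\Perf(R'),\Perf(Y))$ consists of the $R'\otimes^{\mathbb L}_R\mathcal O_Y$-modules that are perfect over $\mathcal O_Y$. For a regular pair we have $\Perf(Y)=\Coh(Y)$, and $i_*$ detects bounded coherent complexes. Hence
\begin{equation}\label{eq:morita}
\Fun(\Perf(R),\Perf(Y))=\Perf(Y),\qquad \Fun(\Perf(A),\Perf(Y))=\Coh(Y_0).
\end{equation}
Precomposition with extension of scalars $\Perf(R)\to\Perf(A)$ is $i_*$. Precomposition with restriction of scalars $\Perf(A)\to\Perf(R)$ is $i^*$.

\subsection{The action of $\Sing(S,0)$}
We recall the definition of \cite[\S 2.3]{BRTV}. Resolve $A$ by the Koszul algebra $R[h]$, where $dh=t$ and $h^2=0$. Locally, an object of $\Coh(Y_0)$ is then a complex $F$ on $Y$ with an operator $h$. The external product of two such objects is
\begin{equation}\label{eq:product}
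(F,h)\boxplus(F',h')=(F\boxtimes F',\,h\otimes1+1\otimes h'),
\end{equation}
an object on the zero locus of $f+f'$ in $Y\times Y'$. This makes $\Coh(G)$ a symmetric monoidal category acting on $\Coh(Y_0)$. Passing to quotients gives the action of $\Sing(S,0)$ on $\Sing(Y,f)$.

\begin{lem}\label{lem:EH}
Under \eqref{eq:morita}, the product of $\Coh(G)=\End(\Perf(A))$ and its action on $\Coh(Y_0)$ are given by composition of functors.
\end{lem}

\begin{proof}
Addition on $\Aone$ gives $\dgcat_R$ a second symmetric monoidal structure, compatible with its enrichment over $\dgcat_A$. Namely, $T\boxplus T'$ is $T\otimes_AT'$ with $t$ acting by $t\otimes1+1\otimes t$. The unit is $\mathbf 1=\Perf(A)$. The equivalence $\mathbf 1\simeq\mathbf 1\boxplus\mathbf 1$ is induced by the comultiplication of $R[h]$ for which $t$ and $h$ are primitive. So \eqref{eq:product} is the natural lax monoidal structure of $\Fun(\mathbf 1,-)$. By the Eckmann--Hilton argument, tensor product and composition define the same algebra $\End(\mathbf 1)$ and the same module $\Fun(\mathbf 1,T)$.
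\end{proof}

\subsection{One category with two quotients}

\begin{cons}\label{cons:two}
Let $\cU=\Perf(R)\times\Perf(A)$. This is the category of perfect complexes of the regular pair $(\Aone,t)\sqcup(S,0)$. For $T\in\dgcat_R$ put
\[
\cE=\End(\cU),\qquad\cN(T)=\Fun(\cU,T).
\]
Composition makes $\cE$ a monoidal category and $\cN(T)$ a right $\cE$-module.

\smallskip
\emph{First quotient.} Let $\cP(T)\subset\cN(T)$ be the thick subcategory generated by the functors that factor through $\Perf(R)$. These subcategories are stable under composition on either side. So $\cP(\cU)$ is a two-sided ideal of $\cE$, and $\cN(T)/\cP(T)$ is a module over $\cE/\cP(\cU)$. For a regular pair we abbreviate $T=\Perf(Y)$ to $Y$. Then \eqref{eq:morita} gives
\begin{equation}\label{eq:NP}
\cN(Y)=\Perf(Y)\times\Coh(Y_0),\qquad\cP(Y)=\Perf(Y)\times\Perf(Y_0).
\end{equation}
For the second formula, note that $\Fun(\Perf(A),\Perf(R))=\Perf(S)$ is generated by restriction of scalars, and that $i^*\Perf(Y)$ generates $\Perf(Y_0)$ because $i$ is affine. Since $\Sing(\Aone,t)=0$, we obtain
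\[
\cN(Y)/\cP(Y)=\Sing(Y,f),\qquad\cE/\cP(\cU)=\Sing(S,0).
\]
The resulting product and action are the usual ones. This follows from Lemma~\ref{lem:EH}, by restricting along the monoidal functor $\End(\Perf(R))\times\End(\Perf(A))\to\cE$.

\smallskip
\emph{Second quotient.} Put $T[t^{-1}]=T\otimes_R\Perf(\Gm)$. Then $\Perf(Y)[t^{-1}]=\Perf(Y_f)$ and $\cU[t^{-1}]=\Perf(\Gm)$. Inverting $t$ therefore defines a monoidal functor $\cE\to\Perf(\Gm)$ and a compatible functor $\cN(Y)\to\Perf(Y_f)$. Here $\Perf(\Gm)$ acts on $\Perf(Y_f)$ through $f^*$.
\end{cons}

\section{Realizations of dg-categories}

We first recall the two functors that make up $r$. The functor $\Mv\colon\dgcat_A\to\mathrm{Mod}_{\BU_S}(\mathrm{SH}_S)$ is lax symmetric monoidal. By construction (\cite{Rob}, \cite[\S 3.2]{BRTV}), $\Mv(T)$ represents
\begin{equation}\label{eq:M}
W\longmapsto\KH(\Perf(W)\otimes_AT)
\end{equation}
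on smooth $S$-schemes, compatibly with products. Here $\KH(T)=|K(\Perf(\Delta^\bullet)\otimes_AT)|$ is homotopy $K$-theory, and $K$ is nonconnective $K$-theory. By Bott periodicity, equivalences and cofiber sequences of $\BU_S$-modules can be tested by evaluating on smooth affine $W$.

The $\ell$-adic realization $\mathrm{R}^\ell$ takes values in ind-constructible $\Ql$-complexes. It is symmetric monoidal and commutes with colimits, with pullbacks, and with pushforwards between $S$-schemes of finite type \cite[\S 7.2]{CD16}. It sends $\BU$ to $\Ql(\beta)$ \cite[14.2.17]{CD19}.

\begin{lem}\label{lem:kunneth}
Let $Z$ be a noetherian derived scheme whose truncation is of finite type over $S$, and let $W$ be smooth and affine over $S$. Then $\Perf(W)\otimes_A\Coh(Z)\to\Coh(W\times Z)$ is an equivalence.
\end{lem}

\begin{proof}
The functor is fully faithful by flat base change. We show, by noetherian induction on $Z$, that pullbacks from $Z$ generate the target as a thick subcategory. An object supported over a closed subset $V\subset Z$ is a finite extension of shifts of coherent sheaves on $W\times V_{\mathrm{red}}$. So we may assume that $Z$ is a reduced scheme, and that the objects supported over proper closed subsets are generated by pullbacks. By excellence, $Z$ has a nonempty regular affine open subscheme $Z'$. The quotient of $\Coh(W\times Z)$ by the objects supported over $Z\setminus Z'$ is $\Coh(W\times Z')$. This is generated by the structure sheaf, since $W\times Z'$ is regular and affine.
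\end{proof}

\begin{prop}\label{prop:r}
The functor $r$ has the following properties.
\begin{enumerate}
\item[(a)] It sends exact sequences of dg-categories to cofiber sequences.
\item[(b)] It sends $\Perf(S)\to\Perf(\Aone)$ and $\Perf(S)\to\Perf(G)$ to equivalences.
\item[(c)] For a regular pair, it sends $\Coh(Y_0)\xrightarrow{i_*}\Perf(Y)\xrightarrow{j^*}\Perf(Y_f)$ to a cofiber sequence.
\item[(d)] For a separated scheme $q\colon Y\to S$ of finite type, $r(\Perf(Y))\simeq\HH(Y)$ as commutative $\Lambda$-algebras, naturally in $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to prove (a)--(c) for the functors \eqref{eq:M}, with $W$ smooth and affine.

(a) Tensor products preserve exact sequences, and $K$ sends them to cofiber sequences.

(b) The substitutions $t\mapsto st$ and $\epsilon\mapsto s\epsilon$ are $\Aone$-homotopies that contract $A[t]$ and $A[\epsilon]$ onto $A$, and $\KH$ is homotopy invariant.

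(c) By localization \cite[Theorem 7.4]{TT} and regularity, the fiber of $K(W\times Y)\to K(W\times Y_f)$ is the $K$-theory of bounded coherent complexes on $W\times Y$ supported on $W\times Y_0$. A stable category with a bounded $t$-structure and noetherian heart has the $K$-theory of its heart, and this is connective (\cite{Bar}, \cite[Theorems 1.2 and 1.3]{AGH}). By Quillen's d\'evissage \cite[\S 5]{Qui} on the hearts, $i_*$ thus identifies the fiber with $K(\Coh(W\times Y_0))$. This is $K(\Perf(W)\otimes_A\Coh(Y_0))$ by Lemma~\ref{lem:kunneth}. Now replace $W$ by $W\times\Delta^\bullet$ and take the colimit.

(d) The commutative $\BU_S$-algebras $\Mv(\Perf(Y))$ and $q_*\BU_Y$ both represent the presheaf of commutative $\KH$-algebras $W\mapsto\KH(W\times Y)$, naturally in $Y$ \cite{Cis}. Such an algebra is determined by this presheaf. Indeed, let $\mathcal C$ be presentably symmetric monoidal and let $b\colon x\to\mathbf 1$ be a map in $\mathcal C$. By \cite[Proposition 3.2]{Hoy}, the right adjoint $\mathcal C[x^{-1}]\to\mathcal C$ restricts to a symmetric monoidal equivalence on $b$-periodic objects. Take for $\mathcal C$ the $\KH$-modules in $\Aone$-invariant Nisnevich sheaves of spectra, and for $b$ the Bott element. We conclude that $r(\Perf(Y))\simeq i_\sigma^*q_*\Ql(\beta)$. This is $\HH(Y)$ because $S$ is strictly local.
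\end{proof}

From now on we identify $r(\Perf(Y))$ with $\HH(Y)$ for such schemes.

\section{Vanishing cycles and singularity categories}

\subsection{The realization of a singularity category}\label{sec:key}
Apply $r$ to Construction~\ref{cons:two}. We get an associative $\Lambda$-algebra $E=r(\cE)$ and two maps of algebras
\[
B:=r(\Sing(S,0))\longleftarrow E\longrightarrow\HH(\Gm)=:C.
\]
For each regular pair we get a right $E$-module $N(Y)=r(\cN(Y))$. It has $E$-linear maps to the $B$-module $r(\Sing(Y,f))$ and to the $C$-module $\HH(Y_f)$.

\begin{lem}\label{lem:key}\leavevmode
\begin{enumerate}
\item For every regular pair, $N(Y)\otimes_EC\to\HH(Y_f)$ is an equivalence.
\item There is a canonical equivalence of left $B$-modules $B\otimes_EC\simeq B[1]$.
\end{enumerate}
\end{lem}

\begin{proof}
For $T\in\dgcat_R$ consider the sequence
\begin{equation}\label{eq:seq}
\Fun(\Perf(A),T)\longrightarrow\Fun(\Perf(R),T)=T\longrightarrow T[t^{-1}].
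\end{equation}
It is compatible with postcomposition by functors $T\to T'$. Its composite is zero, and a null-homotopy of a functor is unique. For $T=\Perf(Y)$ it is the sequence of Proposition~\ref{prop:r}(c). In particular $T=\cU$ gives a cofiber sequence of left $E$-modules
\begin{equation}\label{eq:res}
E_0\longrightarrow E_1\longrightarrow C.
\end{equation}
Here $E=E_0\oplus E_1$ is the decomposition given by the idempotents $e_0,e_1\in\pi_0E$, the classes of the projections of $\cU$ onto $\Perf(A)$ and $\Perf(R)$.

(1) Postcomposition by functors $\cU\to\Perf(Y)$ gives a morphism of cofiber sequences
\[
\begin{CD}
N(Y)\otimes_EE_0 @>>> N(Y)\otimes_EE_1 @>>> N(Y)\otimes_EC\\
@VVV @VVV @VVV\\
r(\Coh(Y_0)) @>>> \HH(Y) @>>> \HH(Y_f).
\end{CD}
\]
The direct sum of the first two vertical maps is the equivalence $N(Y)\otimes_EE\simeq N(Y)$. So all three are equivalences.

(2) The projection onto $\Perf(R)$ lies in $\cP(\cU)$, so $e_1=0$ and $e_0=1$ in $B$. Applying $B\otimes_E-$ to \eqref{eq:res} thus gives a cofiber sequence $B\to0\to B\otimes_EC$.
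\end{proof}

\begin{cons}\label{cons:phi}
By (2), the $(B,C)$-bimodule $(B\otimes_EC)[-1]$ is canonically free of rank one over $B$. Its right $C$-action is therefore given by a map of associative $\Lambda$-algebras
\[
\phi\colon C\longrightarrow B.
\]
Write $\phi^*$ for restriction of scalars. For every right $B$-module $M$ we have, as $C$-modules,
\begin{equation}\label{eq:phi}
M\otimes_EC\simeq M\otimes_B(B\otimes_EC)\simeq\phi^*M[1].
\end{equation}
\end{cons}

\begin{prop}\label{prop:key}
Let $(Y,f)$ be a regular pair such that $i^*\colon r(\Perf(Y))\to r(\Perf(Y_0))$ is an equivalence. Then there is a canonical fiber sequence of $C$-modules
\[
\phi^*r(\Sing(Y,f))\longrightarrow\HH(Y)\otimes_\Lambda C\xrightarrow{\ j^*\cdot f^*\ }\HH(Y_f).
\]
\end{prop}

\begin{proof}
Composition $\Fun(\Perf(R),\Perf(Y))\otimes_A\cN(\Aone)\to\cP(Y)$ is $\cE$-linear, so it induces a map of right $E$-modules
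\[
\HH(Y)\otimes_\Lambda N(\Aone)\longrightarrow r(\cP(Y))=\HH(Y)\oplus r(\Perf(Y_0)).
\]
By \eqref{eq:NP} and Proposition~\ref{prop:r}(b), $N(\Aone)=\HH(\Aone)\oplus\HH(S)=\Lambda\oplus\Lambda$. The two generators are the identity of $\Perf(R)$ and restriction of scalars. So the map is $\mathrm{id}\oplus i^*$, which is an equivalence. Proposition~\ref{prop:r}(a) now gives a cofiber sequence of right $E$-modules
\[
\HH(Y)\otimes_\Lambda N(\Aone)\longrightarrow N(Y)\longrightarrow r(\Sing(Y,f)).
\]
Apply $-\otimes_EC$. By Lemma~\ref{lem:key}(1) for $(\Aone,t)$ and for $(Y,f)$, and by \eqref{eq:phi}, we get a cofiber sequence
\[
\HH(Y)\otimes_\Lambda C\longrightarrow\HH(Y_f)\longrightarrow\phi^*r(\Sing(Y,f))[1].
\]
Its first map is induced by the same composition functor with $t$ inverted. That functor sends $F\in\Perf(Y)$ and $F'\in\Perf(\Gm)$ to $j^*F\otimes f^*F'$, so the map is $j^*\cdot f^*$.
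\end{proof}

\begin{cor}\label{cor:alg}
The maps $\phi\colon C\to B$ and $\pi^*\colon C\to\HH(\eta)$ are equivalences.
\end{cor}

\begin{proof}
The proposition applies to $(S,0)$, by Proposition~\ref{prop:r}(b). Here $Y_f$ is empty, so $\phi^*B\simeq C$ as $C$-modules. Thus there is $g\in\pi_0B$ such that $c\mapsto g\,\phi(c)$ is a bijection $\pi_*C\to\pi_*B$. Its image contains $1$, so $g$ is a unit and $\phi$ is an equivalence.

The proposition also applies to $(S,\pi)$, since $\HH(S)\simeq\HH(\sigma)$. Here $Y_0=\sigma$ is regular, so $\Sing(S,\pi)=0$ and $\pi^*$ is an equivalence.
\end{proof}

\begin{rem}
By \eqref{eq:res}, the functor $-\otimes_EC$ takes the cofiber of $i_*$. If the actions are forgotten, Proposition~\ref{prop:key} is thus the octahedron of $\Perf(Y_0)\to\Coh(Y_0)\to\Perf(Y)$. The proof in \cite{BRTV} starts from a closely related octahedron. The algebra $E$ serves to identify its terms, maps and module structures all at once.
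\end{rem}

\subsection{Inertia-invariant vanishing cycles}
A complex on $\sigma$ with a continuous action of $I$ is the same thing as a complex on $\eta$ \cite[Exp.~XIII, \S 1]{SGA7}. In these terms $(-)^{\hI}$ is $\mathrm{R}\Gamma(\eta,-)$, and its left adjoint $\Triv$ is the constant sheaf functor. This gives the identification of commutative algebras $\Ql^{\hI}=\mathrm{R}\Gamma(\eta,\Ql)$. For a complex $V$ of $\Ql$-vector spaces, the natural map
\begin{equation}\label{eq:triv}
V\otimes_{\Ql}\Ql^{\hI}\longrightarrow(\Triv V)^{\hI}
\end{equation}
is an equivalence. Indeed, this holds for $V=\Ql$, and both sides commute with colimits because we work with ind-constructible complexes.

\begin{lem}\label{lem:van}
For $p\colon X\to S$ proper, $(p_{\sigma*}\spe)^{\hI}$ is homotopic to $\can$ as a map of commutative algebras.
\end{lem}

\begin{proof}
Proper base change identifies $p_{\sigma*}\spe$ with the restriction map $\HH(X_\sigma)\simeq\HH(X)\to\HH(X_{\bar\eta})$, together with its $I$-action \cite[Exp.~XIII, 2.1.7--2.1.8]{SGA7}. As a map of complexes on $\eta$, this is the map
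\[
\Triv\HH(X)\longrightarrow p_{\eta*}\Ql(\beta)
\]
adjoint to $j^*\colon\HH(X)\to\HH(X_\eta)$. The identification is one of commutative algebras, because base change maps are built from units and counits of monoidal adjunctions. Taking invariants and using \eqref{eq:triv}, we get a map of commutative algebras
\[
\HH(X)\otimes_\Lambda\HH(\eta)=\HH(X)\otimes_{\Ql}\Ql^{\hI}\longrightarrow\HH(X_\eta).
\]
On $\HH(X)$ it is $j^*$, by adjunction. On $\Ql^{\hI}$ it is $p_\eta^*$, because $\spe$ is unital. The tensor product is the coproduct of commutative algebras, so the map is $\can$.
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of the Main Theorem]
The equivalence of algebras is
\[
\phi\circ(\pi^*)^{-1}\colon\Lambda^{\hI}=\HH(\eta)\longrightarrow r(\Sing(S,0)),
\]
given by Corollary~\ref{cor:alg}. It does not depend on $X$, and it is commutative by Proposition~\ref{prop:comm}. Assertion (1) is Lemma~\ref{lem:van}.

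For (2), consider the regular pair $(X,f)$ with $f=\pi\circ p$. Since $p$ is flat, $X_0=X_\sigma$. Since $p$ is proper, $\HH(X)\to\HH(X_\sigma)$ is an equivalence. So Proposition~\ref{prop:key} applies. We have $X_f=X_\eta$ and $f^*=p_\eta^*\circ\pi^*$, so its conclusion is a fiber sequence of $\Lambda^{\hI}$-modules
\[
r(\Sing(X,\pi))\longrightarrow\HH(X_\sigma)\otimes_\Lambda\HH(\eta)\xrightarrow{\ \can\ }\HH(X_\eta).
\]
This is (2). By (1) and the definition of $\cV_p(\beta)$, the fiber of $\can$ in $\Lambda^{\hI}$-modules is also $(p_{\sigma*}\cV_p(\beta)[-1])^{\hI}$.
\end{proof}

\begin{cor}
On $S$, we have $\mathrm{R}^\ell_S\Mv(\Sing(X,\pi))\simeq i_{\sigma*}(p_{\sigma*}\cV_p(\beta)[-1])^{\hI}$.
\end{cor}

\begin{proof}
The category $\Sing(X,\pi)$ vanishes when $\pi$ is inverted. By \eqref{eq:M}, its motive restricts to zero on $\eta$. So the left side is supported on $\sigma$.
\end{proof}

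\appendix
\section{Commutativity of the equivalence of algebras}\label{app}

Applying $i_\sigma^*\mathrm{R}^\ell_S$ to maps $\BU_S\to\Mv(T)$ gives a lax symmetric monoidal transformation $\mathrm{ch}\colon\KH_{\mathbb Q}\to r$. Properties (a)--(c) of Proposition~\ref{prop:r} were proved for $\KH$ as well. So $\phi$ can be constructed with $\KH$ or $\KH_{\mathbb Q}$ in place of $r$, compatibly with $\mathrm{ch}$.

\begin{prop}\label{prop:comm}
As a map of associative $\Lambda$-algebras, $\phi\colon C\to B$ is homotopic to a map of commutative $\Lambda$-algebras.
\end{prop}

\begin{proof}
Let $D=C_*(S^1;\mathbb Q)$. This is the free commutative $\mathbb Q$-algebra on a class of degree $1$, so $[t]\in K_1(\Gm)$ defines a commutative map $D\to\KH(\Gm)_{\mathbb Q}$. In the sequence (c) for $(\Aone,t)$, the boundary of $[t]$ is $\pm1$. Hence $C$ is free over $\Lambda$ on $1$ and $\mathrm{ch}[t]$, that is, $C\simeq\Lambda\otimes_{\mathbb Q}D$. It suffices to treat the restriction $D\to B$ of $\phi$.

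For a commutative $\mathbb Q$-algebra $D'$, associative maps $D\to D'$ are the same as pointed maps $BS^1=\mathbb{CP}^\infty\to B\mathrm{GL}_1(D')$. The simply connected cover of the target is a rational infinite loop space. So the homotopy classes of such maps are, naturally in $D'$, the sequences
\[
(x_n)_{n\geq1}\in\prod_{n\geq1}H^{2n}(\mathbb{CP}^\infty;\pi_{2n-1}D')=\prod_{n\geq1}\pi_{2n-1}D'.
\]
The sequences $(x_1,0,0,\dots)$ come from infinite loop maps, hence from commutative maps $D\to D'$.

Let $(x_n)$ be the sequence of $D\to B$. By naturality each $x_n$ lies in the image of $\mathrm{ch}$. By (b) and (c) for $(S,0)$, both $r(\Perf(G))$ and $r(\Coh(G))$ are equivalent to $\Lambda$, which has no odd homotopy. So the boundary map
\[
\partial\colon\pi_{2n-1}B\longrightarrow\pi_{2n-2}\,r(\Perf(G))=\Ql(n-1)
\]
is injective, and $\partial x_n$ is the image under $\mathrm{ch}$ of a class in $\KH_{2n-2}(\Perf(G))_{\mathbb Q}=K_{2n-2}(A)_{\mathbb Q}$. The restriction of this class to $\sigma$ is defined over a finitely generated field $k_0$. As realization commutes with pullback, $\partial x_n$ is fixed by the absolute Galois group of $k_0$. The $\ell$-adic cyclotomic character of $k_0$ has infinite image. Hence $x_n=0$ for $n\geq2$.
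\end{proof}

\begin{rem}
The proof that $\phi$ is an equivalence uses only (a)--(c), so it holds for $\KH$. Thus $\phi$ identifies $K_1(\Gm)/K_1(A)$ with $\KH_1(\Sing(S,0))/K_1(A)$. The boundary maps identify both groups with $K_0(A)=\mathbb Z$, so $\partial x_1=\pm1$. Our equivalence $\Lambda^{\hI}\simeq r(\Sing(S,0))$ is therefore the map of free commutative algebras that matches the natural odd generators, as in \cite[\S 4.3]{BRTV}, for a suitable choice of their signs.
\end{rem}

\begin{thebibliography}{BRTV}

\bibitem[AGH]{AGH} B.~Antieau, D.~Gepner and J.~Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. \textbf{216} (2019); arXiv:1610.07207.

\bibitem[Bar]{Bar} C.~Barwick, \emph{On exact $\infty$-categories and the Theorem of the Heart}, Compos. Math. \textbf{151} (2015).

\bibitem[BNP]{BNP} D.~Ben-Zvi, D.~Nadler and A.~Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. \textbf{19} (2017).

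\bibitem[BP]{BP} D.~Beraldo and M.~Pippi, \emph{Non-commutative nature of $\ell$-adic vanishing cycles}, arXiv:2302.10120.

\bibitem[BRTV]{BRTV} A.~Blanc, M.~Robalo, B.~To\"en and G.~Vezzosi, \emph{Motivic realizations of singularity categories and vanishing cycles}, J. \'Ec. polytech. Math. \textbf{5} (2018); arXiv:1607.03012.

\bibitem[CD16]{CD16} D.-C.~Cisinski and F.~D\'eglise, \emph{\'Etale motives}, Compos. Math. \textbf{152} (2016).

\bibitem[CD19]{CD19} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Cis]{Cis} D.-C.~Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. \textbf{177} (2013).

\bibitem[GHM]{GHM} B.~Gammage, J.~Hilburn and A.~Mazel-Gee, \emph{Perverse schobers and 3d mirror symmetry}, arXiv:2202.06833.

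\bibitem[Hoy]{Hoy} M.~Hoyois, \emph{Cdh descent in equivariant homotopy $K$-theory}, Doc. Math. \textbf{25} (2020); arXiv:1604.06410.

\bibitem[KS]{KS} M.~Kapranov and V.~Schechtman, \emph{Perverse schobers}, arXiv:1411.2772.

\bibitem[Pip]{Pip} M.~Pippi, \emph{Motivic and $\ell$-adic realizations of the category of singularities of the zero locus of a global section of a vector bundle}, arXiv:2009.13359.

\bibitem[Pre]{Pre} A.~Preygel, \emph{Thom--Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.

\bibitem[PT]{PT} T.~P\u{a}durariu and Y.~Toda, \emph{Topological K-theory of quasi-BPS categories of symmetric quivers with potential}, arXiv:2309.08432.

\bibitem[Qui]{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973.

\bibitem[Rob]{Rob} M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. \textbf{269} (2015).

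\bibitem[SGA7]{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem[To\"e]{Toe} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007).

\bibitem[TT]{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem[TV]{TV} B.~To\"en and G.~Vezzosi, \emph{Trace and K\"unneth formulas for singularity categories and applications}, arXiv:1710.05902.

\end{thebibliography}
\end{document}
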